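\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,amscd}
\usepackage{a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\G}{\mathbb G}
\newcommand{\RP}{\mathbb R\mathrm P}
\newcommand{\CP}{\mathbb C\mathrm P}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\HH}{\mathcal H}
\newcommand{\e}{\mathbf e}

\title{\bf Spaces of algebraic maps between real projective spaces, one coordinate at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adamaszek, Kozlowski and Yamaguchi showed that tuples of real forms of degree $d$ without common real roots approximate the space of continuous maps $\RP^m\to\RP^n$, in a range of dimensions that grows with $d$. We give a short proof in which the coordinates of a continuous map are replaced by polynomials one after another. Its tools are Lagrange interpolation, Sard's theorem and partitions of unity. It shows that the natural map is $((n-m)(d+1)-1)$-connected whenever $1\le m<n$. This is the improved range of Kozlowski and Yamaguchi, which for $n=m+1\ge3$ they obtained only in homology. We also prove the conjecture that the space of tuples is homotopy equivalent to the space of algebraic maps they represent.
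\end{abstract}

\section{Introduction.}

The algebraic maps of a given degree between two varieties depend on finitely many parameters, yet they often carry much of the topology of the space of all continuous maps. Segal \cite{Se} established this for holomorphic maps from a Riemann surface to $\CP^n$, and Mostovoy \cite{Mo2}, \cite{Mo3} for maps $\CP^m\to\CP^n$. Real maps $\RP^1\to\RP^n$ were treated in \cite{Mo1}.

We are concerned with real maps from a source of any dimension. Let $\tilde A_d(m,n)$ be the space of $(n+1)$-tuples of real forms of degree $d$ in $m+1$ variables with no non-trivial common real root, taken up to a scalar. Sending a tuple to the map it defines gives a map $j_d$ from $\tilde A_d(m,n)$ to a path component of $\Map(\RP^m,\RP^n)$. There is a based version $i_d$. Put
$$
D(d;m,n)=(n-m)\Big(\Big\lfloor\frac{d+1}{2}\Big\rfloor+1\Big)-1,
\qquad
N(d;m,n)=(n-m)(d+1)-1 .
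$$
A homotopy (homology) equivalence \emph{through} dimension $k$ is a map that is bijective on $\pi_q$ (on $H_q(\ ,\Z)$) for $q\le k$. An equivalence \emph{up to} dimension $k$ is bijective for $q<k$ and surjective for $q=k$. A homotopy equivalence up to dimension $k$ is also called \emph{$k$-connected}; it is then a homology equivalence up to dimension $k$.

\begin{thm}[M. Adamaszek, A. Kozlowski, K. Yamaguchi, {\cite[Theorem 3.5]{AKY}}]\label{thm:AKY}
Let $2\le m<n$ and $d\ge2$. Through dimension $D(d;m,n)$, the maps $j_d$ and $i_d$ are homotopy equivalences when $n\ge m+2$ and homology equivalences when $n=m+1$.
\end{thm}

\begin{thm}[A. Kozlowski, K. Yamaguchi, \cite{KY1}]\label{thm:KY}
Let $2\le m<n$ and $d\ge1$. Up to dimension $N(d;m,n)$, the maps $j_d$ and $i_d$ are homotopy equivalences when $n\ge m+2$ and homology equivalences when $n=m+1$.
\end{thm}

In \cite{AKY}, Theorem \ref{thm:AKY} is stated for $d=1$ too. In that case we prove all of it except injectivity on the single group $\pi_{D(1;m,n)}$, and we show by an example that this injectivity is false in general.

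The proof in \cite{AKY} begins with maps prescribed on a hyperplane. It passes to the discriminant by Alexander duality, builds a simplicial resolution, and compares the resulting spectral sequence with Vassiliev's \cite{Va} for $\Omega^mS^n$. Based and free maps are then reached by an induction on $m$ that relies on stratification theory. The proof in \cite{KY1} takes the results of \cite{AKY} as input and adds the truncated resolutions of \cite{Mo3}.

None of this is needed. Fix all coordinates of a nowhere zero map $(f_0,\dots,f_n)$ except $f_i$. The only constraint on $f_i$ is that it must not vanish on the common zero set $Z\subset\RP^m$ of the other $n$ coordinates. Each point of $Z$ costs $n-m$ parameters, so in a generic family with fewer than $(n-m)(d+1)$ parameters $Z$ never has more than $d$ points. Some form of degree $d$ then has the same signs as $f_i$ on $Z$. Such forms make up a convex set, so one can be chosen continuously, and $f_i$ can be moved to it along a segment. Doing this $n+1$ times proves the theorem.

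The ingredients are classical. Changing one coordinate at a time, with the others in general position, is the pattern of the removal of singularities of Gromov and Eliashberg \cite{GE}. For $m=1$, the idea that only the real roots of the coordinates matter underlies \cite{Mo1}. The count $(n-m)(d+1)$ is the one that bounds the last term of the truncated resolution in \cite{KY1}. We have not seen these ingredients combined in this way before.

\paragraph{Overview of the paper.}
We follow the division of \cite{AKY} into three parts. No result of \cite{AKY} or \cite{KY1} is used.
\begin{itemize}
\item \textbf{Stable results.} Section \ref{sec:stable} gives a short proof of the stable theorem of \cite{AKY}. The later sections are independent of it.
\item \textbf{Finite-dimensional approximation.} The main result is Theorem \ref{thm:main}, which contains Theorems \ref{thm:AKY} and \ref{thm:KY}. Its complete proof occupies Sections \ref{sec:lemmas} and \ref{sec:proof}. Section \ref{sec:restricted} adapts the proof to maps prescribed on a hyperplane. The Appendix settles the top dimension for $d=1$.
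\item \textbf{Subspaces of algebraic maps.} Section \ref{sec:alg} shows that passing from tuples to the maps they represent is a homotopy equivalence.
\end{itemize}

\section{Stable real results.}\label{sec:stable}

Let $\K=\R$ or $\C$. We view the Grassmannian $\G_{n,k}(\K)$ as the real affine variety of orthogonal projectors of rank $k$ on $\K^n$, and use the operator norm. We write $\Alg$ for the subspace of regular maps in $\Map$.

\begin{thm}[{\bf Stable Theorem}, {\cite[Theorem 2.1]{AKY}}]\label{thm:stable}
Suppose that $X$ is a compact affine real algebraic variety on which each topological $\K$-vector bundle of rank $k$ is isomorphic to an algebraic one. Then $\Alg(X,\G_{n,k}(\K))\subset\Map(X,\G_{n,k}(\K))$ is a weak homotopy equivalence.
\end{thm}

\begin{proof}
For a matrix $B$ of rank $k$ let $\im B$ be the projector onto its image. Locally $\im B=B'(B'^*B')^{-1}B'^*$, where $B'$ consists of $k$ independent columns of $B$. So $\im B$ is a regular function of $B$.

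We first recall from \cite[Section 13.3]{BCR} why regular maps are dense. Given a continuous $\phi$, the bundle of images of $\phi$ is isomorphic to an algebraic subbundle of some $X\times\K^l$, with regular projector $\pi$. Thus $\phi=\im(M\pi)$ for a continuous matrix function $M$. Now approximate $M$ by a polynomial matrix.

Let $y\mapsto\phi_y$ be a map $(D^q,\partial D^q)\to(\Map,\Alg)$. Put $T=D^q\times(0,1]$ and $r=q+2$. By density, and since $\dim T=r-1$, there are a locally finite open cover $U_1,U_2,\dots$ of $T$, with no point in more than $r$ members, and regular maps $\psi_1,\psi_2,\dots$ such that $\|\psi_\alpha-\phi_y\|<t/r$ for $(y,t)\in U_\alpha$. Dividing a subordinate partition of unity by its pointwise maximum gives functions $\rho_\alpha$ with $\max_\alpha\rho_\alpha=1$. Form the ordered product
$$
B_{y,t}=\prod_\alpha\big((1-\rho_\alpha(y,t))I+\rho_\alpha(y,t)\psi_\alpha\big),
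$$
a regular matrix function on $X$. The factors have norm at most $1$, at most $r$ of them differ from $I$, and one of them is a projector of rank $k$. Replacing every $\psi_\alpha$ by $\phi_y$ turns the product into $\phi_y$. Hence $\|B_{y,t}-\phi_y\|<t\le1$, and $B_{y,t}$ has rank exactly $k$. Setting $B_{y,0}=\phi_y$, we get a homotopy of maps of pairs $\im B_{y,t}$, which lies in $\Alg$ for $t>0$.
\end{proof}

\section{Notation and statement of unstable results.}

\subsection{Notation.}
From now on $1\le m<n$ and $d\ge1$, and we abbreviate $N=N(d;m,n)$ and $D=D(d;m,n)$. Spheres and projective spaces are based at $\e=(1,0,\dots,0)$. The equation $z_m=0$ defines $\RP^{m-1}\subset\RP^m$ and the equator $S^{m-1}\subset S^m$. The symbols below are those of \cite{AKY}.

\paragraph{Continuous maps.}
The space $\Map(\RP^m,\RP^n)$ has two path components, distinguished by the induced map on $\pi_1$. We write $\Map_{[d]_2}(\RP^m,\RP^n)$ for the one corresponding to $d$ mod $2$, and $\Map^*_{[d]_2}(\RP^m,\RP^n)$ for its subspace of based maps. Let $E$ be the space of maps $\phi:S^m\to S^n$ with $\phi(-x)=(-1)^d\phi(x)$. Every element of $\Map_{[d]_2}(\RP^m,\RP^n)$ has exactly two lifts $\pm\phi\in E$, and $E\to\Map_{[d]_2}(\RP^m,\RP^n)$ is a double covering.

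\paragraph{Spaces of polynomials.}
Let $\HH_{d,m}$ be the space of real forms of degree $d$ in $z_0,\dots,z_m$. Let $A_d(m,n)(\R)\subset\HH_{d,m}^{n+1}$ consist of the tuples with no common zero on $S^m$, and set
$$
\tilde A_d(m,n)=A_d(m,n)(\R)/\R^*,\qquad
A_d(m,n)=\{f\in A_d(m,n)(\R):f(\e)=\e\}.
$$
The rule $f\mapsto[f_0:\cdots:f_n]$ defines
$$
j_d:\tilde A_d(m,n)\to\Map_{[d]_2}(\RP^m,\RP^n),\qquad
i_d:A_d(m,n)\to\Map^*_{[d]_2}(\RP^m,\RP^n).
$$
For $m\ge2$ and $g\in A_d(m-1,n)$, let $A_d(m,n;g)$ consist of the $f\in A_d(m,n)$ that equal $g$ when $z_m=0$. Let $F(m,n;g)\simeq\Omega^mS^n$ be the space of maps $\RP^m\to\RP^n$ that agree with $i_d(g)$ on $\RP^{m-1}$. Then $i_d$ restricts to $i_d':A_d(m,n;g)\to F(m,n;g)$.

\paragraph{Algebraic maps.}
The images of $j_d$ and $i_d$, with the subspace topology, are denoted by $\Alg_d(\RP^m,\RP^n)$ and $\Alg_d^*(\RP^m,\RP^n)$. The resulting surjections are
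$$
\Gamma_d:\tilde A_d(m,n)\to\Alg_d(\RP^m,\RP^n),\qquad
\Psi_d:A_d(m,n)\to\Alg_d^*(\RP^m,\RP^n).
$$

We shall use the following standard fact.

\begin{fact}\label{fact}
Given a map of fibrations, the homotopy fibers of the maps of fibers, of total spaces and of bases form a fibration sequence. In particular, the map of total spaces has the same homotopy fibers as the map of fibers if the map of bases is the identity. It has the same homotopy fibers as the map of bases if it is a homeomorphism on each fiber.
\end{fact}

\subsection{Finite-dimensional approximations.}

\begin{thm}[\textbf{Free and based case}]\label{thm:main}
For $1\le m<n$ and $d\ge1$, the maps $j_d$ and $i_d$ are $N(d;m,n)$-connected.
\end{thm}

\begin{thm}[\textbf{Restricted case}]\label{thm:restricted}
For $2\le m<n$, $d\ge1$ and $g\in A_d(m-1,n)$, the map $i_d'$ is $N(d;m,n)$-connected.
\end{thm}

\begin{cor}\label{cor:D}
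Let $2\le m<n$. The maps $j_d$, $i_d$ and $i_d'$ are homology equivalences through dimension $D$ for all $d\ge1$. They are homotopy equivalences through dimension $D$ if $d\ge2$, and up to dimension $D$ if $d=1$.
\end{cor}

\begin{proof}
We have $N-D=(n-m)\lfloor d/2\rfloor$, which is positive for $d\ge2$ and zero for $d=1$. Only injectivity on $H_D$ for $d=1$ remains, and this is Proposition \ref{prop:linear}.
\end{proof}

\noindent{\bf Remark.} As a by-product of the spectral sequence, \cite[Theorem 3.4(ii)]{AKY} also exhibits certain direct summands of $H_*(A_d(m,n;g),\Z)$. That is not an approximation statement, and we do not treat it.

\subsection{Subspaces of algebraic maps.}

\begin{thm}\label{thm:alg}
The projections $\Gamma_d$ and $\Psi_d$ are homotopy equivalences.
\end{thm}

The homology version is \cite[Theorem 3.7]{AKY}. The homotopy version was conjectured by the same authors; see \cite[Section 3]{KY2}, where the case $m=1$ is discussed.

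\begin{cor}[\textbf{Approximation by subspaces}]
Theorem \ref{thm:main} and Corollary \ref{cor:D} remain true when $j_d$ and $i_d$ are replaced by the inclusions of $\Alg_d(\RP^m,\RP^n)$ and $\Alg_d^*(\RP^m,\RP^n)$. \qed
\end{cor}

\section{Finite-dimensional approximations.}

\subsection{Three lemmas.}\label{sec:lemmas}
Points of $S^m$ are \emph{projectively distinct} if no two of them are equal or antipodal.

\begin{lemma}[Interpolation]\label{lem:interp}
Forms in $\HH_{r,m}$ take arbitrary values at any $r+1$ or fewer projectively distinct points.
\end{lemma}

\begin{proof}
We may assume that there are exactly $r+1$ points $x_0,\dots,x_r$. Fix $a$. For each $b\ne a$ choose a linear form that vanishes at $x_b$ but not at $x_a$. The product of these $r$ forms vanishes at every one of the points except $x_a$.
\end{proof}

\begin{lemma}[General position]\label{lem:gp}
Let $U\subset S^m$ be open, and let $Q\subset\HH_{d,m}$ be a linear subspace whose elements take arbitrary values at any $d+1$ projectively distinct points of $U$. Let $q\le N$, and let $(t,x)\mapsto h_t(x)$ be a smooth map $\R^q\times S^m\to\R^n$. Then for almost every $p\in Q^n$, none of the maps $h_t+p$ vanishes at $d+1$ projectively distinct points of $U$.
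\end{lemma}

\begin{proof}
Let $M\subset U^{d+1}$ be the open set of projectively distinct tuples. The map
$$
Q^n\times\R^q\times M\to\R^{n(d+1)},\qquad
(p,t,x_0,\dots,x_d)\mapsto\big(h_t(x_a)+p(x_a)\big)_{0\le a\le d}
$$
is a submersion, by the hypothesis on $Q$. Its zero set is therefore a manifold of dimension $\dim Q^n+q-(n-m)(d+1)<\dim Q^n$. The projection of this manifold to $Q^n$ has measure zero.
\end{proof}

\begin{lemma}[Selection, cf.\ \cite{Br}]\label{lem:sel}
Let $T$ be a metrizable space and $V$ a normed space. For $t\in T$ let $K_t\subset V$ be non-empty and convex, and suppose that $\{t:v\in K_t\}$ is open for each $v\in V$. Then there is a continuous $s:T\to V$ with $s(t)\in K_t$ for all $t$.
\end{lemma}

\begin{proof}
The sets $\{t:v\in K_t\}$ cover $T$. Take a locally finite partition of unity $(\rho_v)$ subordinate to them, and put $s(t)=\sum_v\rho_v(t)v$.
\end{proof}

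\subsection{Proof of Theorem \ref{thm:main}.}\label{sec:proof}

Let $C$ be the space of continuous functions $u:S^m\to\R$ with $u(-x)=(-1)^du(x)$, with the supremum norm. It contains $P=\HH_{d,m}$. For $0\le i\le n+1$ let $Y_i$ be the open subset of $C^i\times P^{n+1-i}$ formed by the tuples $(f_0,\dots,f_n)$ with no common zero. Thus
$$
A_d(m,n)(\R)=Y_0\subset Y_1\subset\cdots\subset Y_{n+1},
\qquad
Y_i=\{f\in Y_{i+1}:f_i\in P\}.
$$

\begin{prop}\label{prop:key}
For $0\le i\le n$, the inclusion $Y_i\subset Y_{i+1}$ is $N$-connected.
\end{prop}

\begin{proof}
Let $q\le N$. We must deform a given map $(D^q,\partial D^q)\to(Y_{i+1},Y_i)$, through maps of pairs, to a map into $Y_i$. Write it as $t\mapsto(u_t,h_t)$, where $u_t\in C$ is the $i$-th coordinate and $h_t\in L=C^i\times P^{n-i}$ is the tuple of the other $n$ coordinates. The boundary condition says only that $u_t\in P$ for $t\in\partial D^q$.

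\smallskip\noindent\emph{Step 1: put $h_t$ in general position.}
Since $D^q$ is compact and $Y_{i+1}$ is open, the family $h_t$ may be replaced by any sufficiently close family in $L$; the linear homotopy is a homotopy of maps of pairs. Smooth tuples are dense in $L$. So, using a smooth partition of unity in $t$, we may assume that $h_t=\sum_\alpha\rho_\alpha(t)v_\alpha$, a finite sum with smooth $v_\alpha\in L$ and smooth $\rho_\alpha:\R^q\to\R$. Now add a small $p\in P^n\subset L$ given by Lemma \ref{lem:gp}, with $U=S^m$ and $Q=P$. After this, for every $t\in D^q$ the set
$$
Z_t=\{x\in S^m:h_t(x)=0\}
$$
consists of at most $d$ antipodal pairs.

\smallskip\noindent\emph{Step 2: move $u_t$ to a polynomial.}
Consider the convex sets
$$
K_t=\{p\in P:\ p(x)u_t(x)>0\ \text{ for all }x\in Z_t\}.
$$
The function $u_t$ has no zero on $Z_t$. By Lemma \ref{lem:interp} some $p\in P$ agrees with $u_t$ at one point of each pair in $Z_t$, and hence, by parity, on all of $Z_t$. So $K_t\ne\emptyset$. For fixed $p$, the set of $t$ with $p\notin K_t$ is closed, since it is the projection of the compact set
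$$
\{(t,x)\in D^q\times S^m:\ h_t(x)=0,\ p(x)u_t(x)\le0\}.
$$
Lemma \ref{lem:sel} therefore gives a continuous family $p_t\in K_t$. The homotopy
$$
\big((1-s)u_t+sp_t,\ h_t\big),\qquad 0\le s\le1,
$$
stays in $Y_{i+1}$, because $u_t$ and $p_t$ have the same sign wherever $h_t$ vanishes. It lies in $Y_i$ when $t\in\partial D^q$ and when $s=1$.
\end{proof}

Hence $Y_0\subset Y_{n+1}$ is $N$-connected. The quotient map $Y_0\to Y_0/\R_{>0}$ and the normalization $Y_{n+1}\to E$, $f\mapsto f/|f|$, are homotopy equivalences. So the induced map $Y_0/\R_{>0}\to E$ is $N$-connected. It is a map of double coverings over $j_d$, and so $j_d$ is $N$-connected by Fact \ref{fact}.

Finally, evaluation at $\e$ maps the source and the target of $j_d$ to $\RP^n$. Both evaluations are $O(n+1)$-equivariant maps to a homogeneous space, and so they are fiber bundles. The map induced by $j_d$ on the fibers over $\e$ is $i_d$. By Fact \ref{fact}, $i_d$ is $N$-connected. \qed

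\subsection{Proof of Theorem \ref{thm:restricted}.}\label{sec:restricted}

To have enough perturbations, we let $g$ move in its $GL_{n+1}(\R)$-orbit. Let $G\subset\HH_{d,m-1}$ be the linear span of $g_0,\dots,g_n$. The orbit $O$ of $g$ is the open subset of $G^{n+1}$ formed by the tuples that span $G$. Put
$$
C'=\{u\in C:u|_{S^{m-1}}\in G\},\qquad
P'=P\cap C'=G\oplus z_m\HH_{d-1,m}.
$$
For $u\in C'$ let $\bar u\in G\subset P'$ be its restriction to the equator, regarded as a form that does not involve $z_m$. Since $u-\bar u$ vanishes on the equator, it is a uniform limit of smooth elements of $C$ that do so. Thus smooth functions are dense in $C'$.

\begin{lemma}\label{lem:interp2}
Forms in $P'$ take arbitrary values at any $d+1$ projectively distinct points $x_0,\dots,x_d$ off the equator.
\end{lemma}

\begin{proof}
By symmetry it suffices to find a form in $P'$ that vanishes at $x_1,\dots,x_d$ but not at $x_0$. Suppose that $x_0\notin\mathrm{span}(x_a,x_b)$ for some $1\le a<b\le d$. Then one linear form that is non-zero at $x_0$ kills both $x_a$ and $x_b$. So a product of $d-1$ such linear forms kills $x_1,\dots,x_d$, and we multiply it by $z_m$.

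Otherwise all the points lie in one plane $\Pi$, which meets $\{z_m=0\}$ in a line $\R v$. Restricting $z_m\HH_{d-1,m}$ to $\Pi$ gives all binary forms of degree $d$ that vanish at $v$, and $g_j(v)\ne0$ for some $j$. So $P'$ restricts onto all binary forms of degree $d$, and Lemma \ref{lem:interp} applies.
\end{proof}

Let $Y_i'=\{f\in Y_i:f|_{S^{m-1}}\in O\}$, an open subset of $(C')^i\times(P')^{n+1-i}$. We show that $Y_i'\subset Y_{i+1}'$ is $N$-connected by repeating the two steps of Proposition \ref{prop:key}.

In Step 1, replace $C$ and $P$ by $C'$ and $P'$, and apply Lemma \ref{lem:gp} with $U=S^m\setminus S^{m-1}$ and $Q=P'$. Then each $Z_t$ contains at most $d$ antipodal pairs off the equator. In Step 2, use the convex sets
$$
K_t=\{w\in\HH_{d-1,m}:\ (\bar u_t+z_mw)\,u_t>0\ \text{ on }Z_t\}.
$$
At points of $Z_t$ on the equator the inequality reads $u_t^2>0$ and always holds. At the remaining points it can be arranged by Lemma \ref{lem:interp} with $r=d-1$. The openness condition follows from compactness as before. Select $w_t\in K_t$ continuously and put $p_t=\bar u_t+z_mw_t$. The linear homotopy from $u_t$ to $p_t$ is constant on the equator, so it stays in $Y_{i+1}'$.

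Thus $Y_0'\subset Y_{n+1}'$ is $N$-connected. Restriction to the equator maps both spaces $GL_{n+1}(\R)$-equivariantly to $O$, so both are fiber bundles over $O$. By Fact \ref{fact}, the inclusion of the fibers over $g$,
$$
A_d(m,n;g)\subset Y_g=\{f\in Y_{n+1}:f|_{S^{m-1}}=g\},
$$
is $N$-connected. Since $S^{m-1}$ is connected, the based lift of an element of $F(m,n;g)$ equals $g/|g|$ on it. So $f\mapsto([f],|f|)$ identifies $Y_g$ with the product of $F(m,n;g)$ and the convex set of positive even functions extending $|g|$. Hence $Y_g\to F(m,n;g)$ is a homotopy equivalence. \qed

\section{Proof of Theorem \ref{thm:alg}.}\label{sec:alg}

Put $\nu(f)=f/|f|$ and $\hat A=\nu(Y_0)\subset E$, so that $\hat A/\{\pm1\}=\Alg_d(\RP^m,\RP^n)$. For $(\phi,t)\in\hat A\times(0,1]$ let
$$
K_{\phi,t}=\{f\in P^{n+1}:\ \langle f(x),\phi(x)\rangle>|f(x)|\cos t\ \text{ for all }x\in S^m\}\subset Y_0 .
$$
These are the tuples that make an angle less than $t$ with $\phi$ everywhere. The set is convex because $\cos t>0$, and it contains $\nu^{-1}(\phi)\neq\emptyset$. For fixed $f$ the condition is open in $(\phi,t)$. Lemma \ref{lem:sel} gives a continuous $s(\phi,t)\in K_{\phi,t}$. Since $K_{-\phi,t}=-K_{\phi,t}$, we may replace $s$ by $\frac12(s(\phi,t)-s(-\phi,t))$ and assume that $s$ is odd in $\phi$. Put $\sigma(\phi)=s(\phi,1)$.

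The element $\nu(s(\phi,t))\in\hat A$ is within uniform distance $t$ of $\phi$. Giving it the value $\phi$ at $t=0$ therefore defines a homotopy in $\hat A$ from the identity to $\nu\sigma$. On the other side, $f$ and $\sigma\nu(f)$ both lie in the convex set $K_{\nu(f),1}$, so the linear homotopy joins the identity of $Y_0$ to $\sigma\nu$. All these maps and homotopies commute with $\pm1$. Hence
$$
\tilde A_d(m,n)\times\R_{>0}\cong Y_0/\{\pm1\}\longrightarrow\Alg_d(\RP^m,\RP^n)
$$
is a homotopy equivalence, and so is $\Gamma_d$.

For $\Psi_d$, identify $\Alg_d^*(\RP^m,\RP^n)$ with $\{\phi\in\hat A:\phi(\e)=\e\}$. The same argument applies, without the symmetrization, to the non-empty convex sets $\{f\in K_{\phi,t}:f(\e)=\e\}$. \qed

\section{Appendix. The case $d=1$.}

Here $d=1$ and $m\ge2$. Put $c=n-m$, so that $D=N=2c-1$. Tuples of linear forms without common zeros are injective matrices. Hence $A_1(m,n)$ is homotopy equivalent to the Stiefel manifold $V_{n,m}$ of $m$-frames in $\R^n$, and $A_1(m,n;g)\simeq S^c$. In this degree Theorem \ref{thm:main} is essentially a lemma of Haefliger and Hirsch \cite{HH}.

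\begin{prop}\label{prop:linear}
The maps $i_1'$, $i_1$ and $j_1$ are injective on $H_D(\ ,\Z)$.
\end{prop}

\begin{proof}
If $c\ge2$, then $H_D(S^c)=0$. If $c=1$, then $i_1'$ induces a surjection from $H_1(S^1)=\Z$ to $H_1(\Omega^mS^{m+1})=\Z$, which must be injective. This deals with $i_1'$.

For a map $\varphi$, write $\pi_*(\varphi)$ and $H_*(\varphi)$ for the relative groups of its mapping cylinder. Restriction to $\RP^{m-1}$ gives a map of fibrations
$$
\begin{CD}
A_1(m,n;g)@>>>A_1(m,n)@>>>A_1(m-1,n)\\
@V{i_1'}VV @V{i_1}VV @VVV\\
F(m,n;g)@>>>\Map_1^*(\RP^m,\RP^n)@>>>\Map_1^*(\RP^{m-1},\RP^n).
\end{CD}
$$
By Theorem \ref{thm:main} the right-hand map is $(D+2)$-connected. By Fact \ref{fact}, the map $\pi_{D+1}(i_1')\to\pi_{D+1}(i_1)\cong\pi_{D+1}(j_1)$ is therefore onto.

Let $\varphi$ be $i_1$ or $j_1$. It is a $D$-connected map of path-connected spaces, so $\pi_{D+1}(\varphi)\to H_{D+1}(\varphi)$ is onto. This is the relative Hurewicz theorem \cite[Theorem 4.37]{Ha}, which does not require simple connectivity. Hence $H_{D+1}(i_1')\to H_{D+1}(\varphi)$ is onto. The boundary homomorphism vanishes on $H_{D+1}(i_1')$ by the first paragraph, so it vanishes on $H_{D+1}(\varphi)$.
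\end{proof}

\noindent{\bf Remark.} The corresponding assertion about $\pi_D$, which is part of the statement in \cite{AKY}, is false. Take $m=2$ and $n=6$, so that $D=7$. In the exact sequence
$$
\pi_8(S^5)\to\pi_7(S^4)\to\pi_7(V_{6,2})
$$
the first group is finite and the second is infinite. So $\pi_7(A_1(2,6))$ is infinite. On the other hand, $\Map_1^*(\RP^2,\RP^6)$ fibers over a space equivalent to $\Omega S^6$ with fiber $\Omega^2S^6$, and $\pi_8(S^6)$ and $\pi_9(S^6)$ are finite. So its $\pi_7$ is finite, and $i_1$ is not injective on $\pi_7$. The same holds for $i_1':S^4\to\Omega^2S^6$, and for $j_1$ because $\pi_7(\RP^6)$ and $\pi_8(\RP^6)$ are finite. Thus the exception for $d=1$ in Corollary \ref{cor:D} cannot be removed.

\end{document}
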